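\documentclass[doublecol]{epl2}
\usepackage{amsmath}

\title{Time-dependent condensation of bosonic dysprosium without empirical transport coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Condensation of dysprosium without empirical coefficients}
\institute{}

\abstract{Condensate formation in quenched $^{164}$Dy in a parabolic trap is studied with the ergodic quantum Boltzmann equation, with no diffusion approximation and no adjustable parameter. The interactions enter the time-dependent condensate fraction only through $(a_s^2+a_\mathrm{dd}^2/5)\,t$. We prove that the condensate stays microscopic up to an explicit time. Below a critical quench energy, its fraction then approaches the value set by energy conservation faster than any power of time, uniformly in the atom number. Above that energy, no condensate survives.}

\begin{document}
\maketitle

\section{Introduction}
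The growth of a Bose--Einstein condensate in a trapped alkali vapour has long been described by numerical solutions of the ergodic quantum Boltzmann equation \cite{hwc97,ga98,bzs00}. An analytical alternative is the nonlinear boson diffusion equation (NBDE) \cite{gw18}. It reproduces data for $^{39}$K \cite{gli21} if its empirical transport coefficients are chosen linear in the scattering length $a_s$ \cite{kgw22}. More recent box-trap measurements find, however, that the initial transport to low momenta takes a time $\propto a_s^{-2}$ \cite{fi26}, as kinetic theory requires.

Regalado Kloos and Wolschin \cite{rw25} have used the NBDE to predict the time-dependent condensate fraction of strongly dipolar $^{164}$Dy in a parabolic trap. Their prediction rests on three inputs: constant transport coefficients of a chosen size, a postulated dependence of these on the interaction, and a chosen final temperature. The condensate is inferred from the atoms missing in the cloud. The full collision term needs none of these inputs, and it contains the ground level as a dynamical variable.

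Rigorous results for that collision term concern the homogeneous gas with isotropic interactions. Condensation in finite time was proved by Escobedo and Vel\'azquez \cite{ev15} and by Lu \cite{lu13}. Cai and Lu \cite{cl19} constructed solutions whose condensate converges to its equilibrium value with an error $O(t^{-a})$, where $a<1/152$ for contact interactions. Luo and Liu \cite{ll26} have extended convergence to more degenerate kernels. We know of no corresponding result for a parabolic trap, and of none that is uniform in the number of atoms on discrete levels.

In this Letter, we treat the quench of Ref.\,\cite{rw25} with the full collision term. We obtain the exact dependence of the condensate fraction on the contact and dipolar interactions, its final value, and an explicit lower bound on the initiation time. The central result is that the final value is approached faster than every power of time, with constants that do not depend on the atom number. It relies on an entropy inequality that is generated by collisions with the condensate itself. As in Ref.\,\cite{rw25}, we assume ergodicity, use the Born approximation for the dipoles, and neglect mean-field shifts of the levels.

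\section{The model}
We set $\hbar=k_\mathrm{B}=1$. For an isotropic, energy-independent cross section $\sigma$, occupation numbers that depend only on energy obey \cite{lrw96,hwc97}
\begin{align}
g(\epsilon_1)\,\partial_tn_1&=\gamma\int d\epsilon_3\,d\epsilon_4\,g(\epsilon_\mathrm{min})\bigl[n_3n_4(1+n_1)(1+n_2)\nonumber\\
&\qquad-n_1n_2(1+n_3)(1+n_4)\bigr]\,.\label{qbe}
\end{align}
Here $\gamma=m\sigma/\pi^2$, $g$ is the density of states, $\epsilon_2=\epsilon_3+\epsilon_4-\epsilon_1\ge0$, and $\epsilon_\mathrm{min}$ is the lowest of the four energies. We show below that Eq.\,(\ref{qbe}) also holds for aligned dipoles.

To resolve the condensate, we use the standard form of Eq.\,(\ref{qbe}) on oscillator levels $\epsilon=j\omega$ with degeneracies $(j+1)(j+2)/2$ \cite{hwc97,ga98}. For $N$ atoms, let
\begin{equation}
\epsilon_*=(2N)^{1/3}\omega\,,\quad \ell=\omega/\epsilon_*\,,\quad\tau=\gamma\epsilon_*^2\,t\,.
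\end{equation}
The scaled energies $x=\epsilon/\epsilon_*$ are multiples of $\ell$, and $\int dx$ always stands for $\ell\sum_x$. With $\rho_x=(x+\ell)(x+2\ell)$ and $x+y=z+w$, the equation becomes
\begin{align}
\rho_x\,\partial_\tau n_x=\int dz\,dw\,\rho_\mathrm{min}\bigl[&n_zn_w(1+n_x+n_y)\nonumber\\
-\,&n_xn_y(1+n_z+n_w)\bigr]\,.\label{lev}
\end{align}
No further approximation is made. The fraction of atoms in level $x$ is $p_x=\ell\rho_xn_x$, and the condensate fraction is $F(\tau)\equiv p_0=N_\mathrm{c}/N$.

For fixed $\ell$, the collision term is a bounded polynomial map in each of the norms $\sum(1+x)^k|p_x|$, and its loss part is proportional to $n_x$. There is thus a unique nonnegative solution. It conserves $\sum p_x=1$ and $E=\sum xp_x$, and exists for all times.

The quench leaves a truncated distribution
\begin{equation}
n(\epsilon,0)=\frac{\theta(\epsilon_\mathrm{i}-\epsilon)}{e^{(\epsilon-\mu_\mathrm{i})/T_\mathrm{i}}-1}\,,\qquad\mu_\mathrm{i}<0\,.\label{ini}
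\end{equation}
We keep $T_\mathrm{i},\mu_\mathrm{i},\epsilon_\mathrm{i}$ fixed and take $N$ sufficiently large, that is, $\omega$ sufficiently small. Positive constants $c,C$ may change from line to line. They may depend on the three quench parameters and on the order $k$ of an estimate, but never on $N$, $\tau$ or the interaction.

Let $b_x=1/(e^{\alpha+\beta x}-1)$ be the equilibrium with the same $N$ and $E$, and $F_\mathrm{eq}$ its condensate fraction. The continuum moments $I_k=\int_0^{\epsilon_\mathrm{i}}\epsilon^kn(\epsilon,0)\,d\epsilon$ define
\begin{equation}
T_\mathrm{c}=\Bigl[\frac{I_2}{2\zeta(3)}\Bigr]^{1/3},\qquad T_\mathrm{f}=\Bigl[\frac{I_3}{6\zeta(4)}\Bigr]^{1/4}.\label{temp}
\end{equation}
By ideal-gas thermodynamics, $\beta$ has a positive limit for $N\to\infty$, $\epsilon_*^3\to I_2$, and
\begin{equation}
F_\mathrm{eq}\to\max\bigl\{0,\,1-(T_\mathrm{f}/T_\mathrm{c})^3\bigr\}\,.\label{feq}
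\end{equation}
If $T_\mathrm{f}<T_\mathrm{c}$, then $T_\mathrm{f}$ is the equilibrium temperature.

Multiplying Eq.\,(\ref{lev}) by a function $\varphi_x$ and symmetrizing gives
\begin{equation}
\partial_\tau\sum\varphi_xp_x=\langle J\rangle+\langle K\rangle\,.\label{weak}
\end{equation}
The averages are over two or three energies drawn independently from $p$ and ordered as $x\le y$ or $x\le y\le z$. With $w=x+y-z$,
\begin{align}
J&=\int_0^{x+y}\!\frac{\rho_\mathrm{min}\,dz}{2\rho_x\rho_y}\,(\varphi_z+\varphi_w-\varphi_x-\varphi_y)\,,\label{J}\\
K&=\frac{\varphi_{z+y-x}+\varphi_{z-y+x}-2\varphi_z}{3\rho_y\rho_z}\nonumber\\
&\quad+\frac{\rho_w\,(\varphi_z+\varphi_w-\varphi_x-\varphi_y)}{3\rho_x\rho_y\rho_z}\,.\label{K}
\end{align}
The first term of $K$ collects the two cases in which $x$ or $y$ is the stimulated final state. The second belongs to the final state $z$ and is present only if $w\ge0$. Both are nonnegative for convex $\varphi$. This convexity property is taken from the homogeneous theory \cite{ev15,lu13}.

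\section{Thermalization of the trapped gas}
We bound the distance from equilibrium by the entropy production. The strategy of combining such a bound with slowly growing moments is that of Toscani and Villani for classical gases \cite{tv00}.

The moments $M_k=\sum x^kp_x$, $k\ge4$, are controlled by an argument of Povzner type \cite{po62}. For $x\le y$, the collision frequency $\nu=\int_0^{x+y}\rho_\mathrm{min}\,dz/(\rho_x\rho_y)$ satisfies
\begin{equation}
\nu\le2/(y+\ell)\,,\qquad \nu\ge c/y\quad\text{if }y\ge1\,,\label{nu}
\end{equation}
because $\rho_\mathrm{min}\le\rho_x$ always, and $\rho_\mathrm{min}\ge\rho_x/4$ for $x/2\le z\le y+x/2$. The weight $\rho_\mathrm{min}$ is nonincreasing in $|z-w|$, whereas $z^k+w^k$ is increasing. The weighted mean of $z^k+w^k$ is therefore at most the unweighted one. For $y\ge1$, the latter is at most $[2/(k+1)+2\ell](x+y)^k\le(x+y)^k/2$. Since $J\le C$ for $y<1$, we obtain for $\varphi_x=x^k$
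\[
J\le C+Cxy^{k-2}-cy^{k-1}\,.
\]
Both second differences in Eq.\,(\ref{K}) are at most $Cy^2z^{k-2}$, and $\rho_w\le\rho_x$, so $K\le Cz^{k-4}$. Hence $\partial_\tau M_k\le C(1+M_{k-2})-cM_{k-1}\le C$, and
\begin{equation}
M_k\le C_k(1+\tau)\,.\label{mom}
\end{equation}

The entropy is $S=\int\rho\,s(n)\,dx$ with $s(n)=(1+n)\ln(1+n)-n\ln n$. Let $\Delta=S_\mathrm{eq}-S$, which lies between $0$ and $C$, and let $u=\sqrt{n/(1+n)}$. The $H$-theorem and $(X-Y)\ln(X/Y)\ge4(\sqrt X-\sqrt Y)^2$ give
\begin{align}
&\Delta(\tau_1)-\Delta(\tau_2)\ge\int_{\tau_1}^{\tau_2}\mathcal D\,d\tau\,,\label{H}\\
&\mathcal D=\int dx\,dy\,dz\,\rho_\mathrm{min}\,\Pi\,(u_xu_y-u_zu_w)^2\,,\label{D}
\end{align}
where $\Pi$ is the product of the four factors $1+n$. For infinitely many levels, Eq.\,(\ref{H}) follows by truncating the spectrum and applying Fatou's lemma.

For any $q_x=e^{-\alpha'-\beta'x}$ with $\alpha',\beta'>0$, define
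\begin{align}
\Psi&=-s(n)-n\ln q-\ln(1-q)\label{psi}\\
&=(1+n)\Bigl[u^2\ln\frac{u^2}{q}+(1-u^2)\ln\frac{1-u^2}{1-q}\Bigr]\ge0\,.\nonumber
\end{align}
By the conservation laws, $\int\rho\,\Psi\,dx$ decreases by exactly $\Delta$ when $n$ is replaced by $b$. Thus $\Delta\le\int\rho\,\Psi\,dx$, with equality for $q=b/(1+b)$.

We shall insert trial functions $q_x=q_0e^{-2\kappa x}$ with $c\le q_0<1$ and $c\le\kappa\le C$. The function $X\ln X-X+1$ is bounded both by $C(1+\ln_+X)(\sqrt X-1)^2$ and by $(X-1)^2$. For $x\le L$, where $L\ge1$ is arbitrary, we apply the first bound to $X=u^2/q$ and the second to $X=(1-u^2)/(1-q)$. For $x>L$, we drop $-s(n)$ and use Eq.\,(\ref{mom}). The result is
\begin{equation}
\Delta\le C\!\int_0^L\!\rho\,(1+n)(u-\sqrt q)^2\Bigl[\ln\frac1q+\frac1{1-q}\Bigr]dx+\mathcal R_L\label{trial}
\end{equation}
with $\mathcal R_L=C_k(1+\tau)L^{-k}$ for any $k$.

To find a good trial function, we show that $u$ is nearly exponential when $\mathcal D$ is below a small constant. As in the classical argument of Desvillettes \cite{de89}, the approximate relation $u_xu_y\simeq u_zu_w$ is turned into a linear first-order equation.

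First, the cloud cannot degenerate, because $S\ge S(0)\ge c$. From $s\le2\sqrt n$ and the Cauchy--Schwarz inequality, the region $x<2r$ carries an entropy of at most $C(r+\ell)^{3/2}$. From $s\le\beta'xn-\ln(1-e^{-\beta'x})$ with small $\beta'$, the region $x>R/2$ carries arbitrarily little entropy if $R$ is large. We fix $r$ and $R$ such that $[2r,R/2]$ carries at least $S(0)/2$ at all times. Then $s\le2u\sqrt{1+n}$ yields $\int_{2r}^{R/2}u^2dx\ge c$. As $u\ge u^2$, a smooth bump supported inside $(r,R)$ can be normalized at each time to a function $\chi\ge0$ with
\begin{equation}
\int\chi_y\,u_y\,dy=1\,,\qquad|\chi|+|\chi'|\le C\,.\label{chi}
\end{equation}

For $v\ge r$, let $U_v$ be the mean of $u_zu_{v-z}$ over $v/4\le z\le3v/4$. We restrict Eq.\,(\ref{D}) to $r\le y\le R$ and to this range of $z$, with $v=x+y$. Jensen's inequality gives
\begin{equation}
\int\! dx\,\tilde\rho_x(1+n_x)\int_r^R\!dy\,(u_xu_y-U_{x+y})^2\le C\mathcal D\,,\label{U}
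\end{equation}
where $\tilde\rho_x=\rho_{\min(x,r/4)}$. Integrating $u_xu_y-U_{x+y}$ against $\chi_y$, we find for $V_x=\int\chi_yU_{x+y}\,dy$
\begin{equation}
\int\tilde\rho\,(1+n)(u-V)^2dx\le C\mathcal D\,.\label{V}
\end{equation}
Integrating it instead against $(\chi_{y-\ell}-\chi_y)/\ell$, and using Eq.\,(\ref{V}), we find
\[
\bigl\|(V_{x+\ell}-V_x)/\ell+\kappa_0V_x\bigr\|\le C\sqrt{\mathcal D}\,.
\]
Here $\|\cdot\|$ is the $L^2$ norm on $x\ge r/4$, and $\kappa_0=\int u_y(\chi_y-\chi_{y-\ell})\,dy/\ell$ is bounded.

Put $e^{-\kappa\ell}=1-\kappa_0\ell$. Solving this difference equation from the first level above $r/4$ gives $V$ as $Ae^{-\kappa x}$, with $0\le A\le C$, plus the one-sided convolution of the residual with $e^{-\kappa x}$. On any fixed interval $[r/4,R']$, the function $\xi_x=u_x-Ae^{-\kappa x}$ therefore has norm at most $C(R')\sqrt{\mathcal D}$. For small $\mathcal D$, Eq.\,(\ref{chi}) then forces $A\ge c$. If $\kappa\le1/R'$, we would have $\int_{R'/2}^{R'}u^2dx\ge cR'$ for small $\mathcal D$. For a large fixed $R'$, this contradicts $\int\rho u^2dx\le1$. Hence $\kappa\ge c$, and Young's convolution inequality extends the estimate to the half-line,
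\begin{equation}
\|\xi\|\le C\sqrt{\mathcal D}\,,\qquad c\le A,\kappa\le C\,.\label{xi}
\end{equation}

Two entropy inequalities follow. The first needs no condensate. By Eq.\,(\ref{xi}) and the Cauchy--Schwarz inequality, $U_v=A^2e^{-\kappa v}+O(\sqrt{\mathcal D})$ uniformly for $v\ge r$. Thus $V_x=Be^{-\kappa x}+O(\sqrt{\mathcal D})$ for all $x\ge0$, with $c\le B\le C$, and Eq.\,(\ref{V}) becomes
\[
\int_0^L\rho\,(1+n)(u-Be^{-\kappa x})^2dx\le CL^3\mathcal D\,.
\]
If $B>1$, then $Be^{-\kappa x}-u\ge(B-1)/2$ for $x\le c(B-1)$, because $u\le1$. Taking $L=1$ shows that $(B-1)^5\le C\mathcal D$. We choose $\sqrt{q_0}=\min(B,1-\mathcal D^{1/5})$, which differs from $B$ by at most $C\mathcal D^{1/5}$. The square bracket in Eq.\,(\ref{trial}) is then at most $CL\mathcal D^{-1/5}$, and
\begin{equation}
\Delta\le CL^4\mathcal D^{1/5}+\mathcal R_L\,.\label{e1}
\end{equation}

The second inequality is linear in $\mathcal D$ and holds once $F\ge c$. We keep only the terms of Eq.\,(\ref{D}) with $y=0$. Since $\ell\rho_0(1+n_0)\ge F$,
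\[
F\int dz\,dw\,(1+n_z)(u_zu_w-u_0u_{z+w})^2\le\mathcal D\,.
\]
No density of states appears here, so these collisions remain effective in the infrared. Integration against $\chi_w$ gives
\[
\int dz\,(1+n_z)\Bigl(u_z-u_0\!\int\chi_wu_{z+w}\,dw\Bigr)^2\le C\mathcal D\,.
\]
By Eq.\,(\ref{chi}),
\[
\int\chi_wu_{z+w}\,dw-e^{-\kappa z}=\int(\chi_{w-z}-e^{-\kappa z}\chi_w)\,\xi_w\,dw\,,
\]
because the exponential part of $u$ cancels exactly. By Eq.\,(\ref{xi}), the right-hand side has modulus at most $C\min(z,1)\sqrt{\mathcal D}$. Number conservation gives $\int_0^L(1+n_z)\min(z,1)^2dz\le CL$, however strongly the lowest levels are occupied. Therefore
\[
\int_0^L(1+n)(u-u_0e^{-\kappa x})^2dx\le CL\mathcal D\,.
\]
We now choose $q_0=u_0^2$, which is at least $1/2$ since $n_0=NF\ge1$. The ground level then drops out of Eq.\,(\ref{trial}). On all other levels, $\rho\le6x^2$ compensates the singularity of $1/(1-q)$, and $\rho$ times the square bracket is at most $CL^3$. We arrive at
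\begin{equation}
\Delta\le CL^4\mathcal D+\mathcal R_L\qquad\text{if }F\ge c\,.\label{e2}
\end{equation}
Since $\Delta\le C$, Eqs.\,(\ref{e1}) and (\ref{e2}) also hold when $\mathcal D$ is not small.

\section{Ultracold dipolar dysprosium}
For dipoles along a unit vector $\mathbf e$, the Fourier transform of the interaction is
\[
\frac{4\pi}{m}\Bigl\{a_s+a_\mathrm{dd}\bigl[3(\mathbf e\cdot\hat{\mathbf Q})^2-1\bigr]\Bigr\}\,,
\]
with $a_\mathrm{dd}=130.8\,a_0$ in $^{164}$Dy. The Born amplitude $f$ of identical bosons is the sum of a direct and an exchange term \cite{bj14}. Their momentum transfers are $\mathbf Q_\mp=\mathbf k\mp\mathbf k'$, where $\mathbf k$ and $\mathbf k'$ are the relative momenta before and after the collision. Since $k=k'$, the two transfers are orthogonal. Their directions and the normal $\mathbf n$ of the scattering plane form an orthonormal basis, so $(\mathbf e\cdot\hat{\mathbf Q}_-)^2+(\mathbf e\cdot\hat{\mathbf Q}_+)^2=1-(\mathbf e\cdot\mathbf n)^2$. With the Legendre polynomial $P_2$,
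\begin{equation}
f=-2\bigl[a_s-a_\mathrm{dd}P_2(\mathbf e\cdot\mathbf n)\bigr]\,.\label{amp}
\end{equation}

In the ergodic projection of the Boltzmann equation \cite{lrw96}, the position and the four energies fix the moduli of the four momenta and all Bose factors. The remaining integral runs over the directions of the momenta, subject to momentum conservation. Its measure is invariant under a common rotation, so $|f|^2$ may be averaged over $\mathbf n$. The means of $P_2$ and $P_2^2$ are $0$ and $1/5$, whatever the scattering angle. The projected equation is therefore exactly Eq.\,(\ref{qbe}), with
\begin{equation}
\gamma=\frac{8m}{\pi}\Bigl(a_s^2+\frac{a_\mathrm{dd}^2}{5}\Bigr)\,.\label{gam}
\end{equation}
The same combination is known from the angle-averaged total cross section \cite{bj14}, whose square root is used in Ref.\,\cite{rw25}. Equation~(\ref{amp}) shows that it governs every energy transfer separately, including the Bose-enhanced ones, for any field direction.

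For $a_s=113\,a_0$, Eq.\,(\ref{gam}) gives $\gamma=5.11\times10^{-3}\,\mathrm{s^{-1}nK^{-2}}$. For $a_s=40\,a_0$, the rate is smaller by a factor 3.22.

\section{Time-dependent condensate fraction}
We first bound the initiation time from below. Let $\hat n=\max_xn_x$. At a maximizing level, $n_yn_zn_w\le n_xn_yn_z$, and Eq.\,(\ref{lev}) gives $\partial_\tau\hat n\le(1+\hat n)(\int n\,dx)^2$. Regard $n$ as a step function on the cells $[x,x+\ell)$. Its second moment is at most $\int\rho n\,dx=1$. Its integral is then largest when $n=\hat n$ on an interval starting at zero, so $\int n\,dx\le(3\hat n^2)^{1/3}$ and
\[
\partial_\tau\hat n\le3^{2/3}\,\hat n^{4/3}(1+\hat n)\,.
\]
Consequently, $N_\mathrm{c}\le\hat n$ is bounded independently of $N$ at each time before
\begin{equation}
\tau_-=3^{1/3}\int_0^{Y}\frac{X^3\,dX}{1+X^3}\,,\quad Y=\bigl(e^{-\mu_\mathrm{i}/T_\mathrm{i}}-1\bigr)^{1/3},\label{tmin}
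\end{equation}
where the integral is an ordinary one.

Entropy alone cannot show that a condensate forms, because it hardly distinguishes the ground level from its neighbours. We therefore follow $\Lambda_\lambda=\sum p_xe^{-\lambda x}$, which tends to $F$ for $\lambda\to\infty$. For $\varphi_x=e^{-\lambda x}$, convexity gives
\begin{align*}
\varphi_z+\varphi_w-\varphi_x-\varphi_y&\ge-(e^{-\lambda x/2}-e^{-\lambda y/2})^2\\
&\ge-\lambda y\,e^{-\lambda x}/2\,.
\end{align*}
With Eq.\,(\ref{nu}) and the first term of Eq.\,(\ref{K}),
\begin{equation}
J\ge-\frac\lambda2e^{-\lambda x},\quad K\ge\frac{e^{-\lambda(x+z-y)}(1-e^{-\lambda(y-x)})^2}{3\rho_y\rho_z}\,.\label{JK}
\end{equation}
In particular, $\partial_\tau\Lambda_\lambda\ge-\lambda\Lambda_\lambda\ge-\lambda$.

Now let $\lambda'$ be large and $\delta>a\equiv4\ln\lambda'/\lambda'$, and let $W$ be the fraction of atoms in $[a,\delta]$. If $W>0$, then $\delta\ge\ell$, and $\rho\le6\delta^2$ in this window. For a pair inside the window, the final states $z\le1/\lambda'$ contribute at least $c\lambda'^{-3}\delta^{-4}$ to $J$. The negative terms of $J$ amount to at most $\nu e^{-\lambda'x}\le\lambda'e^{-\lambda'x}/2$, as in Eq.\,(\ref{JK}).

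For the stimulated part, divide the window into at most $\lambda'\delta$ cells of width at most $1/\lambda'$. By the Cauchy--Schwarz inequality, two atoms share a cell with probability at least $W^2/(\lambda'\delta)$. If the third atom has $x\le a-1/\lambda'$, then $K\ge c\,\delta^{-4}e^{-\lambda'x}$. The remaining values of $x$ contribute at most $e\lambda'^{-4}$ to $\Lambda_{\lambda'}$, which is negligible against $\lambda'^{-3}$. Since $\lambda'\delta\ge1$, the two gains add up to
\begin{equation}
\partial_\tau\Lambda_{\lambda'}\ge-\lambda'\Lambda_{\lambda'}+\frac{c\,W^2}{\lambda'\delta^5}\bigl(\Lambda_{\lambda'}+\lambda'^{-3}\bigr)\,.\label{grow}
\end{equation}
An inequality of this form, with a spontaneous seed and stimulated growth, was obtained for the homogeneous gas in Ref.\,\cite{ll26}. Iteration over energy scales is used in Refs.\,\cite{ev15,lu13,cl19}.

For large $\lambda$, choose $\lambda'=\lambda^{17/10}$ and $\delta=\ln\lambda/\lambda$. Suppose that $W\ge\lambda^{-2/3}$ throughout a time interval of length $\lambda^{-5/3}$. Then $\Lambda_{\lambda'}+\lambda'^{-3}$ grows exponentially at a rate of at least
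\[
c\,\lambda^{59/30}/\ln^5\lambda-\lambda^{17/10}\ge\lambda^{19/10}\,.
\]
It would reach $\lambda'^{-3}\exp(\lambda^{7/30})>2$, which is impossible. At some instant in the interval we thus have $W<\lambda^{-2/3}$, and splitting the sum at $a$ and $\delta$ gives
\[
\Lambda_\lambda-\Lambda_{2\lambda}\le\lambda a+W+1/\lambda\le3\lambda^{-2/3}\,.
\]
Using $\partial_\tau\Lambda_\lambda\ge-\lambda$ before this instant and $\partial_\tau\Lambda_{2\lambda}\ge-2\lambda$ after it, we obtain
\[
\Lambda_{2\lambda}(\tau+\lambda^{-5/3})\ge\Lambda_\lambda(\tau)-5\lambda^{-2/3}\,.
\]
We repeat this step with $2\lambda,4\lambda,\dots$ The durations and the losses form convergent geometric series, so
\begin{equation}
F(\tau+\tau_\lambda)\ge\Lambda_\lambda(\tau)-C\lambda^{-2/3}\,,\label{casc}
\end{equation}
with $\tau_\lambda=\lambda^{-5/3}/(1-2^{-5/3})<2$. After enlarging $C$, this holds for all $\lambda\ge1$.

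It remains to connect $\Lambda_\lambda$ with the entropy. For $q=b/(1+b)$, Taylor's theorem applied to the square bracket in Eq.\,(\ref{psi}) gives $\Psi\ge(n-b)^2/[2(1+b)\max(n,b)]$. Hence
\[
|n-b|\le\sqrt{2b(1+b)\Psi}+2(1+b)\Psi\,,
\]
where the last term can be omitted if $n\le b$. In the parabolic trap, $\int_{x>0}\rho\,b(1+b)\,dx\le C$. Moreover, $(1-e^{-\lambda x})(1+b)\le C\lambda$. Summing over the excited levels with the Cauchy--Schwarz inequality, we find
\begin{equation}
F\le F_\mathrm{eq}+C\sqrt\Delta\,,\quad\Lambda_\lambda\ge F_\mathrm{eq}-C(\sqrt\Delta+\lambda\Delta)\,.\label{up}
\end{equation}
Since $\Delta$ is nonincreasing, Eq.\,(\ref{casc}) with $\lambda=\max\{1,\Delta(\tau-2)^{-3/5}\}$ yields, for $\tau\ge2$,
\begin{equation}
|F(\tau)-F_\mathrm{eq}|\le C\,\Delta(\tau-2)^{2/5}\,.\label{link}
\end{equation}

The estimates can now be combined. By Eq.\,(\ref{H}), each interval $[\tau/2,\tau]$ contains an instant at which $\mathcal D\le2\Delta(\tau/2)/\tau$. At this instant, Eq.\,(\ref{e1}) with $L=\tau^{1/200}$ shows that $\Delta(\tau)\le C\tau^{-1/6}$ for $\tau\ge1$.

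If $T_\mathrm{f}\ge T_\mathrm{c}$, Eq.\,(\ref{up}) gives $F\le F_\mathrm{eq}+C\tau^{-1/12}$, and $F_\mathrm{eq}$ vanishes for large $N$. Any condensate is then transient.

If $T_\mathrm{f}<T_\mathrm{c}$, Eq.\,(\ref{link}) shows that $F\ge F_\mathrm{eq}/2$ after a time $\tau_+$ that does not depend on $N$. From then on, Eq.\,(\ref{e2}) applies. With $L=\tau^{1/8}$, it gives
\[
\Delta(\tau)\le C\tau^{-1/2}\Delta(\tau/2)+C_k\tau^{-k}
\]
for $\tau\ge\max(1,2\tau_+)$ and any $k$. Each iteration of this inequality gains a factor $\tau^{-1/2}$, so $\Delta$ decays faster than every power. Equation~(\ref{link}) transfers this decay to the condensate and proves our main result. For every quench with $T_\mathrm{f}<T_\mathrm{c}$ and every $k$,
\begin{align}
&\Bigl|\frac{N_\mathrm{c}(t)}{N}-F_\mathrm{eq}\Bigr|\le\frac{C_k}{(1+\tau)^k}\,,\nonumber\\
&\tau=\frac{8m\epsilon_*^2}{\pi}\Bigl(a_s^2+\frac{a_\mathrm{dd}^2}{5}\Bigr)t\,,\label{main}
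\end{align}
at all times and for all sufficiently large $N$. The condensate becomes macroscopic between $\tau_-$ and $\tau_+$. Since Eq.\,(\ref{lev}) contains no interaction parameter, the entire curve $N_\mathrm{c}/N=F(\tau)$ is the same for all $a_s$, $a_\mathrm{dd}$ and field directions.

These results change the prediction for $^{164}$Dy in two ways. The first concerns the choice of quench. Ref.\,\cite{rw25} takes $T_\mathrm{i}=240$\,nK, $\mu_\mathrm{i}=-753.56$\,nK and $\epsilon_\mathrm{i}=234$\,nK. This gives $I_2=9.27\times10^4$\,nK$^3$, $I_3=1.54\times10^7$\,nK$^4$ and $T_\mathrm{c}=33.8$\,nK. The energy per atom is $166$\,nK, well above the critical value $3\zeta(4)T_\mathrm{c}/\zeta(3)=91$\,nK. Elastic collisions therefore produce no lasting condensate from this state. The final temperature of $30$\,nK assumed there corresponds to $57$\,nK per atom, so two thirds of the energy would have to be removed at fixed atom number.

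A deeper cut into a more degenerate cloud does reach that temperature. For $T_\mathrm{i}=240$\,nK, $\mu_\mathrm{i}=-180$\,nK and $\epsilon_\mathrm{i}=78$\,nK, we have $I_2=9.37\times10^4$\,nK$^3$ and $I_3=5.33\times10^6$\,nK$^4$. Hence $T_\mathrm{c}=33.9$\,nK and $T_\mathrm{f}=30.1$\,nK, and the condensate fraction tends to $0.30$. At $a_s=113\,a_0$, one unit of $\tau$ is $95$\,ms, and Eq.\,(\ref{tmin}) excludes a macroscopic condensate before $25$\,ms. At $a_s=40\,a_0$, these times are $306$\,ms and $81$\,ms. For large $N$, none of these values depends on the trap frequency.

The second change concerns the scaling. When $a_s$ is lowered from $113\,a_0$ to $40\,a_0$ for the same initial state, all times grow by the factor 3.22. The two hypotheses of Ref.\,\cite{rw25} give 1.80 if the dipoles contribute to coherence, and 2.83 if they do not. The kinetic value includes the dipoles fully, yet it lies only 14\% above the second number. A measurement at these two scattering lengths could therefore be misread as showing that dipoles play no role. A sharper test is to plot the inverse time needed to reach a given condensate fraction against $a_s^2$. We predict a straight line that extrapolates to zero at $a_s^2=-a_\mathrm{dd}^2/5=-(58.5\,a_0)^2$, for every fraction below $F_\mathrm{eq}$.

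We have not obtained $F(\tau)$ in closed form, and the proof does not give realistic values of $C_k$ or $\tau_+$. The detailed shape of the curve requires one numerical integration of Eq.\,(\ref{lev}) per initial state, which then serves for all interaction strengths. Measured departures from the scaling in Eq.\,(\ref{main}) would point to effects outside the ergodic collision term. Candidates are anisotropic momentum distributions, mean-field shifts, the possible instability of a condensate with $a_s<a_\mathrm{dd}$, and the coherent coarsening observed in box traps \cite{fi26}.

\end{document}
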